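\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\U{{\rm U}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\Spg{{\rm Sp}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frk{{\mathfrak k}}
\newcommand\fru{{\mathfrak u}}
\newcommand\su{{\mathfrak{su}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\frsp{{\mathfrak{sp}}}
\newcommand\cV{{\mathcal V}}
\newcommand\cH{{\mathcal H}}
\newcommand\db{\bar\partial}
\newcommand\cyc{\sum_{\rm cyc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
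\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\begin{abstract}
The restricted holonomy groups of the Bismut connection on compact non-K\"ahler locally conformally K\"ahler manifolds are classified in every dimension, and each group in the list is realized. Without assuming compactness, we determine all the irreducible groups that occur.
\end{abstract}

\title{Bismut holonomy of locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The Bismut connection $\nabla^b$ of a Hermitian manifold $(M^{2n},J,g)$ is characterized by two properties: it preserves $J$ and $g$, and its torsion is a $3$-form. Its restricted holonomy group $\Hol^b_0(M)$ is a connected subgroup of $\U(n)$. For K\"ahler metrics the possible groups are given by the theorems of de Rham and Berger. Neither theorem applies in the presence of torsion.

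This article deals with \emph{locally conformally K\"ahler} (LCK) manifolds, where the fundamental form satisfies $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the Lee form. The manifold is \emph{Vaisman} if $\theta$ is non-zero and parallel for the Levi-Civita connection. Andrada and Villacampa \cite{AV} proved that the Bismut holonomy of a Vaisman manifold lies in $\U(n-1)$. They also computed it for Vaisman solvmanifolds, some Hopf manifolds and the LCK Oeljeklaus--Toma manifolds. Recently Moroianu and Perri \cite{MP} proved the converse: a compact LCK manifold with Bismut holonomy in $\U(n-1)$ is Vaisman. Ni \cite{Ni} has obtained a list of irreducible holonomy groups for Hermitian connections with parallel torsion, but the Bismut torsion of a non-K\"ahler LCK metric is parallel only in the Vaisman case \cite{AV}. The \emph{Riemannian} holonomy groups of compact LCK manifolds were classified by Madani, Moroianu and Pilca \cite{MMP1}.

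Our goal is the corresponding classification for the Bismut connection. A \emph{Hermitian isotropy group} will mean the connected linear isotropy group $G_j\subseteq\U(n_j)$ of a non-flat irreducible Hermitian symmetric space; this includes $\U(n_j)$ itself. A \emph{K\"ahler holonomy group} is a product, acting on an orthogonal direct sum, of trivial groups, groups $\SU(k)$ and $\Spg(k)$, and Hermitian isotropy groups. For a tuple $m=(m_j)$ of non-zero integers, $S_m(\prod G_j)$ denotes the identity component of the kernel of $(C_j)\mapsto\prod(\det C_j)^{m_j}$. We prove in Theorem~\ref{main} that the groups $\Hol_0^b(M)$ of compact non-K\"ahler LCK manifolds are, up to conjugacy in $\U(n)$, \emph{exactly} the following:
\begin{enumerate}
\item[(I)] $\U(n)$, $\SU(n)$ and $\SO(n)\cdot\U(1)$;
\item[(II)] $\U(q)\times(G\cdot\U(1))$, with $1\le q<n$;
\item[(III)] $S_m(\U(q)\times G_1\times\dots\times G_r)$, with $2\le q<n$, where $m=(m_0,\dots,m_r)$ satisfies $m_0q+\sum_{j\geq1}m_jn_j>m_0>0$;
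\item[(IV)] $\{1\}\times(G\cdot\U(1))$, with $G\subseteq\U(n-1)$;
\item[(V)] $\{1\}\times S_m(G_1\times\dots\times G_r)$, with $\sum n_j=n-1$ and $\sum m_jn_j>0$.
\end{enumerate}
Here $G$ is any K\"ahler holonomy group, the $G_j$ are any Hermitian isotropy groups, and $G\cdot\U(1)$ is generated by $G$ and the scalars. The Vaisman manifolds are those of types (IV) and (V). Thus the list contains the holonomy characterization of \cite{MP}, under a hypothesis on the restricted group only. We also show that, for LCK metrics that need not be complete, the irreducible groups form a longer list, which includes $\SO(n)$ and $\Spg(n/2)\cdot\U(1)$ but not $\Spg(n/2)$ for $n\geq4$ (Theorem~\ref{irreducible}).

Several ideas come from earlier work. Our main tool is a modification of $\nabla^b$ modelled on the Tanaka--Webster connection of pseudo-Hermitian geometry, where holonomy has been studied by Galaev, Leistner and Leitner \cite{GLL}. When the Lee field is holomorphic, it is an infinitesimal form of the CR twist of Apostolov and Calderbank \cite{AC}. LCK metrics with holomorphic Lee field were studied in \cite{MMO,MMP2}, and Lemma~\ref{rigidity} extends the Bochner argument of \cite{MMO}. Finally, a Vaisman manifold is locally, up to scale, the product of a line and a Sasakian manifold. Hence Proposition~\ref{vaisman} is a counterpart of results of Moroianu and Schwahn \cite{MS} and of Galaev \cite{Ga}, and we include it for completeness.

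Section 2 recalls the holonomy theorems that we use. In Section 3 we write the Bismut curvature in terms of an algebraic K\"ahler curvature tensor. Section 4 contains the local theory and Section 5 the restrictions imposed by compactness. In Section 6 we construct the examples and finish the classification. Manifolds are connected, and $n\geq2$.

\section{Preliminaries on holonomy and the Simons theorem}

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The holonomy algebras of a connection at the various points form a subbundle of $\operatorname{End}TM$. By the Ambrose--Singer theorem \cite{AS}, it is the smallest parallel subbundle containing all curvature endomorphisms. Tensors and subspaces invariant under the holonomy algebra at one point extend to parallel ones on the universal cover $\widetilde M$.

An \emph{algebraic curvature tensor} with values in $\frg\subseteq\so(V)$ is a $\frg$-valued $2$-form on $V$ satisfying the first Bianchi identity.

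\begin{theorem}[Berger, Simons]\label{simons}
Let $\frg\subseteq\fru(V)$ be an irreducible subalgebra containing $J$, and let $K\ne0$ be an algebraic curvature tensor with values in $\frg$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\frg=\fru(V)$;
\item[(b)] $\frg=\frsp(V)\oplus\R J$ with $\dim_\C V\geq4$, and $K$ takes values in $\frsp(V)$;
\item[(c)] $K$ is $\frg$-invariant, and it is the curvature tensor of an irreducible Hermitian symmetric space of rank at least $2$ with isotropy algebra $\frg$.
\end{enumerate}
\end{theorem}

This is the theorem of Simons \cite{Si} that an irreducible holonomy system is symmetric or transitive on the unit sphere, combined with the list of transitive groups and their curvature tensors; see \cite[Chapters 10 and 14]{Be}. In case (c) every non-zero $K$ has non-zero scalar curvature, so $K$ is determined by $\frg$ up to scale.

We shall also use that a Killing field $\xi$ on a Riemannian manifold satisfies $\nabla^g_X(\nabla^g\xi)=R^g(X,\xi)$ (see \cite{Ko}). At a zero of $\xi$ the differential of its flow is $\exp(t\nabla^g\xi)$.

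\section{Curvature of the Bismut connection on LCK manifolds}

Let $(M^{2n},J,g)$ be LCK, with $\omega=g(J\cdot,\cdot)$. Let $A$ be the Lee field, dual to $\theta$, and put $J\theta=-\theta\circ J$. We regard $TM$ as a complex vector bundle with $i=J$, and write its Hermitian product as
\[ Y^*X=g(X,Y)-i\omega(X,Y). \]
Accordingly $XY^*$ is the endomorphism $Z\mapsto(Y^*Z)X$. Traces and ranks are complex, and functions are identified with scalar endomorphisms. Put $a=A/2$ and $u=|a|^2$, so that
\[ \theta(X)=a^*X+X^*a,\qquad iJ\theta(X)=a^*X-X^*a. \]
On $\widetilde M$ we write $\theta=df$ and $w=e^f$. The metric $g_K=g/w$ is K\"ahler.

By \cite[Section 3]{AV}, the torsion $3$-form of $\nabla^b$ is $-J\theta\wedge\omega$, that is,
\begin{equation}\label{Tb}
T^b(X,Y)=\theta(JX)JY-\theta(JY)JX-\omega(X,Y)JA,
\end{equation}
and $\nabla^b\theta=\nabla^g\theta$, which is symmetric. We decompose
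\[ \nabla^b_Xa=PX+BX, \]
where $P$ is complex linear and Hermitian, and $B$ is antilinear. The complex bilinear form $\sigma(X,Y)=(BX)^*Y$ is symmetric. The Lee field is holomorphic if and only if $B=0$ \cite[Lemma 3]{MMO}. In that case $JA$ is Killing, because $\nabla^bJA=2JP$ is skew-symmetric and so is the torsion. We also put
\[ Q=aa^*,\qquad H=P+2Q,\qquad F=P+Q-u. \]

\subsection{An auxiliary connection}
Consider the Hermitian connection
\[ \nabla=\nabla^b+J\theta\otimes J, \]
and denote its curvature by $R$. It agrees with $\nabla^b$ on complex linear endomorphisms, and it has the same parallel complex subbundles of $TM$. By \eqref{Tb} its torsion is
\begin{equation}\label{T}
T(X,Y)=-\omega(X,Y)JA=(Y^*X-X^*Y)a,
\end{equation}
and the definitions give
\begin{equation}\label{wa}
\nabla_X(wa)=w(H+B)X.
\end{equation}

\begin{lemma}\label{recognition}
Suppose that an almost Hermitian manifold has a Hermitian connection with torsion $-\omega\otimes JA$, where $A$ is dual to a closed $1$-form $\theta$. Then it is LCK with Lee form $\theta$, and the connection is $\nabla$.
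\end{lemma}

\begin{proof}
The Nijenhuis tensor vanishes because $J$ is parallel and $T(JX,JY)=T(X,Y)$. Moreover $d\omega(X,Y,Z)=\cyc\omega(T(X,Y),Z)=(\theta\wedge\omega)(X,Y,Z)$. A metric connection is determined by its torsion.
\end{proof}

If $\nabla^K$ is the Levi-Civita connection of $g_K$, then $\nabla^K_X+a^*X+Xa^*-aX^*$ preserves $g$ and $J$ and has torsion \eqref{T}, so it equals $\nabla_X$. Taking traces and using $i\,dJ\theta=-2\partial\db f$, we get in holomorphic coordinates
\begin{equation}\label{ricci}
\begin{split}
\tr R&=-\partial\db\bigl(\log\det g_K+(2+n)f\bigr),\\
\tr R^b&=-\partial\db\bigl(\log\det g_K+(2-n)f\bigr).
\end{split}
\end{equation}

\subsection{Curvature of $\nabla^b$}
For a $2$-form $\Omega$ with values in a complex vector bundle, the part of $\Omega(X,Y)$ that is complex linear in $X$ and antilinear in $Y$ will be written $\Omega[XY^*]$. This defines a complex linear map $E\mapsto\Omega[E]$ on $\operatorname{End}_\C TM$. An algebraic curvature tensor $K$ with values in $\fru(n)$ satisfies
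\begin{gather*}
K(X,Y)=K[XY^*-YX^*],\qquad K[XY^*]Z=K[ZY^*]X,\\
\tr(K[E]E')=\tr(K[E']E).
\end{gather*}
The endomorphism $\rho=K[\Id]$ is half of its Ricci endomorphism, and $\tr K[E]=\tr(\rho E)$.

\begin{proposition}\label{curvature}
There is a field $K$ of $\fru(n)$-valued algebraic curvature tensors such that
\begin{equation}\label{R}
R(X,Y)=K(X,Y)-2i\omega(X,Y)H+R_B(X,Y),
\end{equation}
where $R_B(X,Y)=Y(BX)^*-X(BY)^*+(BY)X^*-(BX)Y^*$. The $(2,0)$-part of $R^b(X,Y)$ is $\sigma(X,\cdot)Y-\sigma(Y,\cdot)X$, and
\begin{equation}\label{Rb}
R[E]=K[E]+(\tr E)H,\qquad R^b[E]=R[E]+2\tr(FE).
\end{equation}
\end{proposition}

\begin{proof}
We have $T=-2(\omega/w)\otimes iwa$, and $\omega/w$ is closed. The first Bianchi identity and \eqref{wa} therefore give
\[ \cyc R(X,Y)Z=-2i\cyc\omega(X,Y)(H+B)Z. \]
Since $\sigma$ is symmetric, $\cyc R_B(X,Y)Z=-2i\cyc\omega(X,Y)BZ$. Hence the skew-Hermitian tensor $K$ defined by \eqref{R} satisfies the first Bianchi identity. Next, $\nabla_XJA=2J(P+B)X-J\theta(X)A$ and \eqref{T} yield $dJ\theta=4\omega(F\cdot,\cdot)$, that is, $(i\,dJ\theta)[E]=-2\tr(FE)$. The remaining assertions follow from $R^b=R-i\,dJ\theta$.
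\end{proof}

\subsection{Derivatives of the Lee field}
We write $\partial_X=\frac12(\nabla_X-i\nabla_{JX})$ and $\db_X=\frac12(\nabla_X+i\nabla_{JX})$. Differentiating $Q$ and $u$ with $\nabla^b$ gives
\begin{equation}\label{dQ}
\begin{gathered}
\partial_XQ=(PX)a^*+a(BX)^*,\qquad \db_XQ=(BX)a^*+a(PX)^*,\\
\db_Xu=X^*(P+B)a.
\end{gathered}
\end{equation}

\begin{lemma}
On any LCK manifold,
\begin{align}
(\partial_XP)Y-(\partial_YP)X&=(a^*X)PY-(a^*Y)PX+\sigma(a,X)Y-\sigma(a,Y)X,\label{cod1}\\
(\db_YH)X&=-R[aY^*]X+(\partial_XB)Y+(a^*X)BY-(Y^*X)Ba.\label{cod2}
\end{align}
\end{lemma}

\begin{proof}
Put $S=H+B$. The Ricci identity applied to \eqref{wa} reads
\[ R(X,Y)a=(\nabla_XS)Y-(\nabla_YS)X+\theta(X)SY-\theta(Y)SX+S(T(X,Y)). \]
Its complex bilinear part, together with \eqref{dQ}, is \eqref{cod1}. The part linear in $X$ and antilinear in $Y$ is
\[ R[XY^*]a=(\partial_XB)Y-(\db_YH)X+(a^*X)BY-(Y^*a)HX+(Y^*X)(Ha-Ba). \]
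By \eqref{Rb} and the symmetry of $K$, we have $R[XY^*]a-(Y^*X)Ha=R[aY^*]X-(Y^*a)HX$. This gives \eqref{cod2}.
\end{proof}

Divergences can be computed with $\nabla^b$, since its torsion is skew-symmetric. Thus $\dv a=2\tr P$. The trace of \eqref{cod1} over $Y$, with $X=a$, gives
\begin{equation}\label{bochner}
\tfrac12\dv(Pa)=\tr(P^2)+\tfrac12a(\tr P)+g(Pa,a)-u\tr P-(n-1)g(Ba,a).
\end{equation}

\begin{corollary}
If $M$ is compact, then $\int\tr P=0$ and
\begin{gather}
\int\bigl(g(Pa,a)+g(Ba,a)+u\tr P\bigr)=0,\label{int1}\\
\int\tr(P^2)=\int\bigl((\tr P)^2+2u\tr P+n\,g(Ba,a)\bigr).\label{int2}
\end{gather}
\end{corollary}

\begin{proof}
The first two identities are the integrals of $\dv a$ and $\dv(ua)$. For the third, integrate \eqref{bochner}, using $\int a(\tr P)=-2\int(\tr P)^2$ and \eqref{int1}.
\end{proof}

\section{Bismut holonomy of LCK manifolds}

No compactness is assumed in this section. We denote by $\frh$ the bundle of Bismut holonomy algebras, and by $\frh_\C=\frh+i\frh\subseteq\operatorname{End}_\C TM$ its complexification. It is stable under adjoints and contains the values of each type component of $R^b$.

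\subsection{Non-holomorphic Lee field}

\begin{proposition}\label{nonhol}
If $B\not\equiv0$, then $\frh$ is conjugate to $\fru(n)$, $\su(n)$, $\so(n)\oplus\R J$ or $\so(n)$.
\end{proposition}

\begin{proof}
Work at a point where $\sigma\neq0$. By Proposition~\ref{curvature}, $\frh_\C$ contains the trace-free endomorphisms $\sigma(X,\cdot)Y-\sigma(Y,\cdot)X$. If $\sigma$ is degenerate, these include all $XZ^*$ with $X\in\ker\sigma$ and $Z\perp\ker\sigma$. Together with their adjoints they generate $\mathfrak{sl}(n,\C)$.

If $\sigma$ is non-degenerate, they span $\so(\sigma)$. For $n\geq3$ the $\so(\sigma)$-module $\mathfrak{gl}(n,\C)/\so(\sigma)$ is the sum of the scalars and the irreducible module $S^2_0\C^n$. So either $\frh\supseteq\su(n)$, or $\frh_\C$ is $\so(\sigma)$ or $\so(\sigma)\oplus\C$. In the last two cases the irreducible algebra $\frh\cap\su(n)$ commutes with $B$. By Schur's lemma $B^2$ is a scalar, so $B$ is a multiple of a real structure and $\frh\cap\su(n)$ is the corresponding $\so(n)$. For $n=2$, either $\frh\supseteq\su(2)$, or $\frh$ is abelian and contains a line of $\su(2)$, which is conjugate to $\so(2)$.
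\end{proof}

\subsection{Holomorphic Lee field}
Assume $B=0$. Then \eqref{cod2} and its adjoint give $\nabla_ZH=-R[aZ^*+Za^*]$. By \eqref{Rb} this can be written as the first of the following equations; the second is its trace:
\begin{equation}\label{kostant}
\nabla_Z(iwH)=K(Z,iwa),\qquad d(w\tr H)=-w\,\theta\circ\rho.
\end{equation}
Insert $R=K-2(\omega/w)\otimes iwH$ in the second Bianchi identity $d^\nabla R=0$. By \eqref{kostant}, the derivative of the second term cancels $\cyc K(T(X,Y),Z)$. Hence
\begin{equation}\label{bianchi}
\cyc(\nabla_XK)(Y,Z)=0.
\end{equation}
In the spirit of Kostant's treatment of Killing fields \cite{Ko}, we enlarge $\frh$ to
\[ \frg=\frh+\R J+\R\,iH. \]
Let $\frk$ be the smallest parallel subbundle of $\fru(TM)$ containing the values of $K$.

\begin{proposition}\label{structure}
Assume $B=0$. Then $\frg$ is a parallel bundle of Lie algebras, and
\[ \frg=\frk+\R J+\R\,iH,\qquad[\frg,\frg]=[\frh,\frh]=[\frk,\frk]. \]
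Let $T\widetilde M=\bigoplus V_j$ be an orthogonal decomposition into parallel $\frg$-irreducible subbundles. Then $K=\bigoplus K_j$ and $\frk=\bigoplus\frk_j$, with $K_j$ and $\frk_j$ supported on $V_j$, and $\nabla_ZK_j=0$ for $Z\perp V_j$. For each $j$ one of the following holds:
\begin{enumerate}
\item[(a)] $\frk_j$ is $0$, $\su(V_j)$ or $\frsp(V_j)$, and $\rho=0$ on $V_j$;
\item[(b)] $\frk_j=\fru(V_j)$;
\item[(c)] $K_j$ is parallel, and it is the curvature tensor of an irreducible Hermitian symmetric space of rank at least $2$ with isotropy algebra $\frk_j=\frg|_{V_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\nabla(iH)$ takes values in $\frh+\R J$, the component of $iH$ orthogonal to $\frh+\R J$ is parallel, so it commutes with $\frh$. Thus $\frg$ is parallel, and it is a Lie algebra spanned by $\frh$ and central elements. By \eqref{R} it contains $\frk$, which is an ideal because it is parallel. In the same way \eqref{kostant} shows that $\frk+\R J+\R\,iH$ is parallel. It contains the values of $R^b$, so it equals $\frg$. Hence $\frg/\frk$ is abelian, and the three derived algebras agree.

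The splitting of $K$, and hence of $\frk$, is the usual consequence of the first Bianchi identity. Equation \eqref{bianchi} with $X,Y\in V_j$ and $Z\perp V_j$ gives $\nabla_ZK_j=0$. If $\frk_j\neq0$, apply Theorem~\ref{simons} to $\frg|_{V_j}$ and $K_j$, noting that $\frk_j$ contains the derived algebra of $\frg|_{V_j}$. In the symmetric case $K_j$ is a function times a parallel tensor. The function is constant by the contraction of \eqref{bianchi}, as in Schur's theorem.
\end{proof}

As $\frh\supseteq[\frg,\frg]$, the orthogonal complement of $\frh$ in $\frg$ is central. It is computed by the next lemma.

\begin{lemma}\label{centre}
Assume $B=0$. Let $C$ be a parallel Hermitian endomorphism on $\widetilde M$ commuting with $\frg$, and put $c=\tr C$. Then $iC\perp\frh$ if and only if
\begin{equation}\label{C}
\rho C+2c(P+Q)=\mu,\qquad\text{where }\ \mu=2cu-\tr(CH).
\end{equation}
\end{lemma}

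\begin{proof}
By the Ambrose--Singer theorem, $iC\perp\frh$ means that $\tr(CR^b[E])=0$ for all $E$ at all points. By \eqref{Rb} this says $K[C]+\tr(CH)+2cF=0$. Since $C$ is a scalar on each $V_j$, we have $K[C]=\rho C$.
\end{proof}

\subsection{The irreducible groups}

\begin{theorem}\label{irreducible}
The groups acting irreducibly on $\C^n$ that occur as $\Hol_0^b(M)$ for a non-K\"ahler LCK manifold $M^{2n}$, not necessarily complete, are exactly
\[ \SU(n),\qquad\SO(n)\ \ (n\geq3),\qquad\Spg(n/2)\cdot\U(1)\ \ (n\geq4\text{ even}), \]
and the Hermitian isotropy groups.
\end{theorem}

\begin{proof}
Examples are given in Section~\ref{examples}. Here we show that no other group occurs. If $B\not\equiv0$ this follows from Proposition~\ref{nonhol}, as $\SO(n)\cdot\U(1)$ is the isotropy group of the quadric.

Let $B=0$. By Schur's lemma the centre of $\frg$ is $\R J$, so $\frg=\frh+\R J$. If $\frg=\fru(n)$ we are done. Otherwise, by Proposition~\ref{structure}, $\frg$ is $\frsp(n/2)\oplus\R J$ or a Hermitian isotropy algebra, and $\rho$ is a scalar. We must show that $J\in\frh$. If not, $\frh\subseteq\su(n)$, and \eqref{C} with $C=\Id$ shows that $P+Q$ is a scalar. Then $Q=H-(P+Q)\in\frg_\C$. At a point where $a\ne0$, let $W=\{v\perp a: va^*\in\frg_\C\}$. The eigenspaces of $\operatorname{ad}Q$ on $\frg_\C$ are $Wa^*$, $aW^*$ and the centralizer of $Q$, and all three preserve $\C a\oplus W$. By irreducibility $W=a^\perp$. Hence $\frg_\C=\mathfrak{gl}(n,\C)$, a contradiction.
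\end{proof}

\section{Bismut holonomy of compact LCK manifolds}

In this section $M$ is compact and $\theta\not\equiv0$.

\subsection{Exclusion of $\SO(n)$}

\begin{proposition}\label{noSO}
If $\frh\subseteq\so(n)$, then $B=0$.
\end{proposition}

\begin{proof}
On $\widetilde M$ there is a $\nabla^b$-parallel real structure $X\mapsto\bar X$. Write $X\cdot Y=\bar X^*Y$, and let $E^t$ be the transpose for this bilinear form. The $(2,0)$-part of $R^b$ is skew, so $\sigma(X,Z)\,Y\cdot Z=\sigma(Y,Z)\,X\cdot Z$. Hence $\sigma$ is a multiple of the bilinear form, and $BX=\lambda\bar X$ for a complex function $\lambda$. By the definition of $\nabla$,
\[ (\partial_XB)Y=(\partial_X\lambda+2\lambda\,a^*X)\bar Y. \]

For real unit vectors $e,v$ we have $v^*R^b[ee^*]v=0=e^*R^b[vv^*]e$. Subtracting and using \eqref{Rb} and $H-2F=2u-P$, we get $e^*Pe=v^*Pv$. Thus
\begin{equation}\label{Pt}
P+P^t=\tfrac2n\tr P.
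\end{equation}
So $P$, its covariant derivatives and $R[aY^*]$ all lie in $\so(n,\C)\oplus\C$. Every $E$ in this algebra satisfies $s\cdot Es=0$ when $s\cdot s=0$. Put $X=s$ in \eqref{cod2}, take the product with $s$ and use \eqref{dQ}. The result is
\[ (\partial_s\lambda)\,s=2(a\cdot s)Ps\qquad\text{for all null vectors }s. \]
If $n\geq3$, the null cone is irreducible and spans the tangent space, so $P$ is a scalar wherever $a\neq0$. Since $P=0$ in the interior of the zero set of $a$, it is a scalar everywhere. If $n=2$, null vectors are eigenvectors of $P$ by \eqref{Pt}. In both cases we conclude that
\begin{equation}\label{dlambda}
\partial_X\lambda=2\,a\cdot PX\qquad\text{for all }X.
\end{equation}

Since $\tr R^b=0$ and $Fa=Pa$, we have $\tr R[aY^*]=-2nY^*Pa$. The trace of \eqref{cod2} now reads $\db_Y\tr H=2Y^*(nP+P^t+B)a$. By \eqref{dQ},
\[ \db_Y\tr P=2Y^*\bigl((n-1)P+P^t\bigr)a=2(\tr P)\,Y^*a, \]
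where we used \eqref{Pt} if $n=2$, and that $P$ is a scalar if $n\geq3$. Thus $d\tr P=2(\tr P)\theta$. The function $\tr P$ has integral zero, so it vanishes somewhere, hence everywhere. Therefore $P^t=-P$, and \eqref{dlambda} gives
\[ \tfrac12\dv(Ba)=n|\lambda|^2+\operatorname{Re}\partial_{\bar a}\lambda=n|\lambda|^2-2g(Pa,a). \]
Here $|\lambda|^2=B^2$ is a function on $M$. By \eqref{int1} and \eqref{int2},
\[ n\int|\lambda|^2=2\int g(Pa,a)=-2\int g(Ba,a)=-\frac2n\int\tr(P^2)\leq0. \qedhere \]
\end{proof}

\subsection{The summand containing the Lee field}
For the rest of this section we assume $B=0$.

\begin{lemma}\label{rigidity}
Suppose that $\tr P=\beta u-\mu$ with constants $\beta,\mu$. Then $\theta$ is not exact. If $M$ is not Vaisman, then $\beta>0$, $\mu>0$, and $P$ has rank at least $2$ somewhere.
\end{lemma}

\begin{proof}
If $\theta=df$ on $M$, then $\dv\grad f=\beta|df|^2-4\mu$. Evaluating at a maximum and at a minimum of $f$ gives $\mu=0$. Then $\dv(e^{-\beta f}\grad f)=0$, so $f$ is constant, a contradiction.

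By \eqref{int2}, $M$ is Vaisman as soon as $\tr P\equiv0$. Suppose $\beta\leq0$. Since $\grad u=2Pa$, equation \eqref{bochner} gives $u\tr P\geq\tr(P^2)\geq0$ at a maximum of $u$. This point is a minimum of $\tr P$. Hence $\tr P\geq0$ everywhere, and $\tr P\equiv0$. So in the non-Vaisman case $\beta>0$, and integration gives $\mu>0$. If $P$ has rank at most $1$ everywhere, \eqref{int2} gives $\int u\tr P=0$, and then $\int(\tr P)^2=\beta\int u\tr P=0$.
\end{proof}

When $\theta$ is exact, $w$ is a function on $M$, and we shall use the flow of the Killing field $Ja$. Its differential at a zero of $a$ is $e^{itH}$. The function $J\theta(\gamma')$ is constant along any geodesic $\gamma$. So the geodesics issuing from a zero of $a$ are the same for $\nabla^g$, $\nabla^b$ and $\nabla$. Call a geodesic $\gamma:[0,1]\to M$ \emph{admissible} if its endpoints $p,p'$ are zeros of $a$, $w(p)\ne w(p')$, and $e^{itH}\gamma'(0)=\gamma'(0)$ for some $t\neq0$.

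\begin{lemma}\label{periods}
If $\theta$ is exact, admissible geodesics exist. For any of them, $\gamma'(0)$ and $\gamma'(1)$ have least positive periods $\tau,\tau'$ under $e^{itwH}$, and
\[ w(p)\,\tau=w(p')\,\tau'. \]
\end{lemma}

\begin{proof}
At a maximum of $w$ the non-trivial Killing field $Ja$ vanishes, so $H$ has an eigenvalue $\varepsilon\ne0$ there. Let $\Sigma$ be the component through this point of the fixed set of the flow at time $2\pi/\varepsilon$. It is compact and totally geodesic. The field $a$ is tangent to $\Sigma$. It is not identically zero on $\Sigma$, because the $\varepsilon$-eigenspace is tangent to $\Sigma$. Hence $w|_\Sigma$ is not constant and its extrema are zeros of $a$. A geodesic of $\Sigma$ from a minimum to a maximum is admissible.

The flow at time $t$ fixes an admissible geodesic pointwise if and only if $e^{itH}$ fixes $\gamma'(0)$, and also if and only if $e^{itH}$ fixes $\gamma'(1)$. This does not happen for all $t$, as $w$ is not constant along $\gamma$. The least positive such $t$ equals both $w(p)\tau$ and $w(p')\tau'$.
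\end{proof}

The next lemma takes the place of the de Rham theorem. The subbundles in it need not be integrable.

\begin{lemma}\label{onefactor}
If $TM=W_1\oplus W_2$ is an orthogonal splitting into parallel $\frg$-invariant subbundles, then $A$ is a section of $W_1$ or of $W_2$.
\end{lemma}

\begin{proof}
Write $a=a_1+a_2$, $\theta=\theta_1+\theta_2$ and $H=H_1+H_2$. The forms $w\theta_j$ on $\widetilde M$ are closed, because $\nabla(wa_j)=wH_j$ is symmetric and $\theta_j(JA)=0$. Choose primitives $w_j$ with $w=w_1+w_2$.

Consider the bundle of unitary frames of $\widetilde M$ adapted to the splitting. A vector $v$ in the model fibre defines a standard horizontal field $\widehat v$ for $\nabla$. It is complete, since $\nabla$ is metric and $M$ is compact. By \eqref{T} and \eqref{R}, both $T$ and $R$ vanish on $W_1\times W_2$. Hence $[\widehat v_1,\widehat v_2]=0$ when $v_j$ belongs to the $j$-th summand. Let $\mathcal G_j$ be the group generated by the flows of the fields $\widehat v_j$. The two groups commute. For a fixed frame $e$, every point of $\widetilde M$ lies under some $g_1g_2e$ with $g_j\in\mathcal G_j$, since it can be reached by a broken $\nabla$-geodesic.

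Regard $\Phi_j=(w_j,wa_j,wH_j)$ as a function on the frame bundle. By \eqref{wa} and \eqref{kostant}, $\Phi_1$ is $\mathcal G_2$-invariant and $\Phi_2$ is $\mathcal G_1$-invariant. Thus
\begin{equation}\label{rectangle}
\Phi_j(g_1g_2e)=\Phi_j(g_je),\qquad j=1,2.
\end{equation}
In particular, for any $p,p'\in\widetilde M$ there is a point at which $w_1$ and $|dw_1|$ take the same values as at $p$, and $w_2$ the same value as at $p'$.

\emph{Suppose that $\theta$ is not exact.} Then $\inf w_1+\inf w_2=\inf w=0$, and we normalize so that $\inf w_1=\inf w_2=0$. A deck transformation then multiplies $w$ and $w_1$ by the same constant, so $w_1/w$ is a function on $M$. With $L=\max|\theta|$ we have $|dw_1|(p)\leq L(w_1(p)+w_2(p'))$ for all $p,p'$, hence $|dw_1|\leq Lw_1$. So either $w_1\equiv0$ or $w_1>0$ everywhere. In the second case $w_1\geq\varepsilon w$ for some $\varepsilon>0$, by compactness. Then $w_1(p)\geq\varepsilon w_2(p')$ for all $p,p'$, and $w_2\equiv0$.

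\emph{Suppose that $\theta$ is exact.} By \eqref{rectangle} the $w_j$ are bounded. Deck transformations change them by additive constants, so they are functions on $M$. Take an admissible geodesic from $p$ to $p'$, with initial velocity $v_1+v_2$ in a frame $e$. We may assume $w_1(p)\neq w_1(p')$. Let $s$ be the maximum or the minimum of $w_2$, and choose $g_2\in\mathcal G_2$ with $w_2(g_2e)=s$. Along the flow line of $\widehat v_1$ through $g_2e$ we have $w_2=s$ and $a_2=0$. By \eqref{rectangle}, $\Phi_1$ takes the same values on it as along the original geodesic. So this flow line projects to an admissible geodesic, whose periods $\tau,\tau'$ do not depend on $s$. Lemma~\ref{periods} gives
\[ (w_1(p)+s)\,\tau=(w_1(p')+s)\,\tau'. \]
If this held for two values of $s$, we would have $\tau=\tau'$ and $w_1(p)=w_1(p')$. Therefore $w_2$ is constant and $a_2=0$.
\end{proof}

\begin{theorem}\label{foliation}
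Let $M$ be a compact non-K\"ahler LCK manifold with holomorphic Lee field. There is an orthogonal $\nabla^b$-parallel complex splitting $TM=\cV\oplus\cH$, possibly with $\cH=0$, such that $A\in\cV$ and $\cV$ is tangent to a totally geodesic, transversally K\"ahler foliation. If $\frk^T\subseteq\fru(\cH)$ is the holonomy algebra of the transverse Levi-Civita connection, then
\[ \frg=\fru(\cV)\oplus(\frk^T+\R J_\cH). \]
\end{theorem}

\begin{proof}
The full holonomy group permutes the isotypic components of the $\frg$-module $T_pM$, so they define subbundles on a finite cover. By Lemma~\ref{onefactor}, one of them, $\cV$, contains $A$ everywhere. It is therefore defined on $M$. Let $\cH=\cV^\perp$. The endomorphisms $P$, $Q$ and $H$ vanish on $\cH$.

Suppose that $\rho\equiv0$ on $\cV$. By \eqref{kostant}, $w\tr H$ is constant on $\widetilde M$. If $\theta$ is not exact, the constant is zero because $w$ does not descend to $M$. If $\theta$ is exact, it is zero because $\dv(w^2a)=2w^2\tr H$. In both cases $2\int u=\int\tr H=0$, which is false.

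So $\cV$ contains a summand $V_j$ of type (b) or (c) in Proposition~\ref{structure}. Since $\frk_j$ acts trivially on all the other summands, $\cV=V_j$. Suppose that it has type (c), so that $\rho$ is a constant $\lambda$ on $\cV$ and $w(\tr H+\lambda)$ is constant. If $\theta$ is not exact, this gives $\tr P=-2u-\lambda$, and $M$ is Vaisman by Lemma~\ref{rigidity}. Then $\C a$ is $\frg$-invariant and $\cV$ has rank $1$, a contradiction.

If $\theta$ is exact, take an admissible geodesic and a $\nabla$-parallel frame along it. In this frame $K_j$ and the $\cV$-component $v$ of the velocity are constant. By \eqref{wa} and \eqref{kostant}, the pair $(\xi,L)=(iwa,iwH)$ solves
\[ \xi'=Lv,\qquad L'=K_j(v,\xi),\qquad\xi(0)=\xi(1)=0. \]
Now $L(0)\in\frk_j$ defines a Killing field vanishing at the origin of the symmetric space with curvature $K_j$. Along the geodesic with initial velocity $v$, this field and its covariant derivative solve the same initial value problem. So the field vanishes at time $1$, with derivative $L(1)$. Its flow fixes the initial velocity exactly when it fixes the final one. Hence $v$ has the same periods under $e^{tL(0)}$ and $e^{tL(1)}$, that is, $\tau=\tau'$. This contradicts Lemma~\ref{periods}.

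Thus $\frk=\fru(\cV)\oplus\frk|_\cH$ and $iH\in\fru(\cV)$. The torsion $T$ takes values in $\cV$, so $\cV$ is integrable. It is totally geodesic because $\nabla^b$ and $\nabla^g$ have the same geodesics. For sections $Z$ of $\cV$ and $X,Y$ of $\cH$ we have $\nabla_ZX=[Z,X]_\cH$ and $\nabla_XY-\nabla_YX=[X,Y]_\cH$. Hence $g|_\cH$ and $J_\cH$ descend to a K\"ahler structure on the local leaf spaces, and $\nabla|_\cH$ is its Levi-Civita connection. Its curvature is $K|_\cH$, so $\frk|_\cH=\frk^T$.
\end{proof}

\subsection{The centre of the holonomy algebra}
Let $q$ be the rank of $\cV$. If $q=n$ then $\frh\supseteq\su(n)$, so we assume $q<n$. By Proposition~\ref{structure}, $\frk^T$ is the Lie algebra of a K\"ahler holonomy group. The transverse Ricci endomorphism is $\Ric^T=2\rho|_\cH$.

Let $iC\in\frg$ be orthogonal to $\frh$, extended to a parallel section, and let $t$ be the scalar $C|_\cV$. On $\cH$, equation \eqref{C} reads
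\begin{equation}\label{CH}
\rho C=\mu=2cu-t\tr H.
\end{equation}
The left-hand side is parallel along $\cV$, by Proposition~\ref{structure}. The right-hand side is constant along $\cH$, by \eqref{wa} and \eqref{kostant}. Thus \emph{$\mu$ is constant}. Moreover,
\begin{equation}\label{tc}
t=c=0\quad\Longrightarrow\quad C=0.
\end{equation}
Indeed, in that case $K[C]=\rho C=0$, so $iC$ is orthogonal to $\frk$, $J$ and $iH$, which span $\frg$.

\begin{proposition}\label{vaisman}
Let $M$ be Vaisman. Then $q=1$ and $\frh=\frk^T+\R J_\cH$, unless $\Ric^T$ is parallel and invertible and $|\theta|^2\tr\bigl((\Ric^T)^{-1}\bigr)=1$. In that case
\[ \frh=\bigl\{E\in\frk^T:\tr\bigl((\Ric^T)^{-1}E\bigr)=0\bigr\}. \]
\end{proposition}

\begin{proof}
Here $P=0$ and $\cV=\C a$, and $\frh$ acts trivially on $\cV$. So we need only consider $t=0$. Equation \eqref{C} then holds automatically on $\cV$, and it reads $\rho C=2cu$ on $\cH$. By \eqref{tc}, a non-zero solution has $c\neq0$ and equals $c|\theta|^2(\Ric^T)^{-1}$. Taking the trace gives the stated condition. Conversely, under that condition $(\Ric^T)^{-1}$ solves \eqref{C}. Also no summand of $\cH$ has type (a), so both $J_\cH$ and $i(\Ric^T)^{-1}$ lie in $\frk^T$.
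\end{proof}

\begin{proposition}\label{nonvaisman}
Let $M$ be non-Vaisman, and suppose that $\frh\neq\frg$. Then $\theta$ is not exact, $q\geq2$, and $\rho|_\cH$ is parallel and invertible. Moreover $\frh$ is the hyperplane of $\frg$ orthogonal to $iC$, where $C=\Id_\cV\oplus\,\mu(\rho|_\cH)^{-1}$, $\mu>0$ and $\tr C>1$.
\end{proposition}

\begin{proof}
Suppose that $t=0$ and $c\neq0$. Then $u$ is constant by \eqref{CH}, and \eqref{C} gives $P+Q=u$ on $\cV$. So $\tr P$ is constant, and $M$ is Vaisman by Lemma~\ref{rigidity}. Together with \eqref{tc}, this shows that $C\mapsto t$ is injective. Hence $\frh$ is a hyperplane, and we normalize $t=1$. Now \eqref{CH} gives $\tr P=(2c-2)u-\mu$. Since $P$ vanishes on $\cH$, Lemma~\ref{rigidity} shows that $\theta$ is not exact, $c>1$, $\mu>0$ and $q\geq2$. The rest follows from \eqref{CH}.
\end{proof}

It remains to see that the hyperplanes in these two propositions are rational.

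\begin{lemma}\label{exact}
Let $D$ be a parallel Hermitian endomorphism vanishing on $\cV$, and suppose that $\omega_D=\omega(D\cdot,\cdot)$ is exact. If $q\geq2$ then $D=0$. If $q=1$ then $D$ is a multiple of $\Id_\cH$.
\end{lemma}

\begin{proof}
Let $D'$ be parallel and Hermitian, equal to a scalar $t$ on $\cV$. As $\omega_{D'}$ is $\nabla^b$-parallel, its codifferential is its contraction with the torsion form $-J\theta\wedge\omega$, namely $d^*\omega_{D'}=(t-\tr D')J\theta$. If $\tr D'=t$, then $\omega_{D'}$ is $L^2$-orthogonal to $\omega_D$, so the constant $\tr(DD')$ is zero. For $q\geq2$ take $D'=D-\frac{\tr D}{q-1}\Id_\cV$. For $q=1$ take the trace-free part of $D|_\cH$, with $t=0$.
\end{proof}

\begin{theorem}\label{necessity}
If $M$ is any compact non-K\"ahler LCK manifold, then $\Hol_0^b(M)$ is of type {\rm(IV)} or {\rm(V)} when $M$ is Vaisman, and of type {\rm(I)}, {\rm(II)} or {\rm(III)} otherwise. If $\theta$ is exact, it is of type {\rm(I)} or {\rm(II)}.
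\end{theorem}

\begin{proof}
If $B\not\equiv0$, Propositions~\ref{nonhol} and \ref{noSO} give type (I). If $B=0$ and $q=n$ we again have type (I). Otherwise Propositions~\ref{vaisman} and \ref{nonvaisman} give type (IV) or (II), apart from their exceptional cases.

In these cases $\rho$ is a non-zero constant on each summand $V_1,\dots,V_r$ of $\cH$, so each $\frk_j$ is a Hermitian isotropy algebra. The $V_j$ are isotypic components, and we pass to a finite cover on which they are defined. Put $V_0=\cV$, and write the normal to the hyperplane as $C=\sum t_j\Id_{V_j}$. Then $t_j\neq0$ for $j\geq1$, while $t_0=0$ in the Vaisman case and $t_0=1$ otherwise. Since $\tr(CR^b)=0$,
\[ \sum t_j\,c_1(V_j)=0\quad\text{in }H^2(M,\R). \]
For $j\geq1$ the curvature of $\nabla$ on $V_j$ is $K_j$, so $c_1(V_j)$ is represented by a non-zero multiple of $\omega|_{V_j}$. By Lemma~\ref{exact}, the relation above is unique up to scale: among $c_1(V_1),\dots,c_1(V_r)$ in the Vaisman case, and among $c_1(V_0),\dots,c_1(V_r)$ otherwise. These classes are integral, so $(t_j)$ is a positive multiple of an integer vector $m$. The inequalities in (V) and (III) are $\tr\bigl((\Ric^T)^{-1}\bigr)>0$ and $\tr C>1$.
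\end{proof}

\section{Bismut holonomy of quadrics, Hopf manifolds and fibre bundles}\label{examples}

We now realize all the groups found above.

\subsection{Irreducible groups}
The group $\U(n)$ occurs on the LCK Oeljeklaus--Toma manifolds, which are compact, for every $n\geq2$ \cite[Section 6]{AV}.

\begin{example}[$\SU(n)$]
On $\C^n-\{0\}$ let $g_K$ have potential $|z|^{2\alpha}$, where $\alpha=\frac n{2n-2}$, and let $e^{-f}=|z|^{2\alpha}$. The metric $g=e^fg_K$ descends to the quotient by $z\mapsto2z$. Its Lee field is a multiple of the Euler field, and $\det g_K=\mathrm{const}\cdot e^{(n-2)f}$.

We modify $g$ inside a small ball of the quotient which contains no whole orbit of $JA$, keeping the last equation. For $n\geq3$ we perturb the potential by a small non-zero function supported in the ball, and let the equation define $f$. For $n=2$ we perturb $f$ only. The new metric differs from $g$, and $\tr R^b=0$ by \eqref{ricci}. If its Lee field were holomorphic, it would equal $A$ everywhere. The difference of the two metrics would then be $JA$-invariant and supported in the ball, hence zero. So $B\not\equiv0$, and $\frh=\su(n)$ by Propositions~\ref{nonhol} and \ref{noSO}.
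\end{example}

\begin{example}[$\SO(n)\cdot\U(1)$ and $\SO(n)$]
Let $\Lambda$ be a positive definite real symmetric matrix of size $n+1$, and let $k\in\{0,1\}$. With the standard bilinear product, consider
\[ Z=\{z=x+iy\in\C^{n+1}:\Lambda z\cdot z=k,\ y\ne0\}. \]
Put $\nu=\Lambda y\cdot y$. On $Z$ we have $\Lambda x\cdot y=0$ and $\Lambda x\cdot x=\nu+k$. Let $\pi$ be the orthogonal projection onto $y^\perp\subset\R^{n+1}$, extended complex linearly. Since $\Lambda z\cdot y=i\nu\ne0$, the form $\phi=\nu^{-1/2}\pi(dz)$ identifies $TZ$ with $y^\perp\otimes\C$. Let $g=|\phi|^2$.

Let $D=\pi\circ d$ be the natural connection on $y^\perp$, and put $b=\pi(\Lambda z)/(2\sqrt\nu)$. From $\Lambda z\cdot dz=0$ we get $dz=\pi(dz)+2i(b\cdot\phi)y$. Hence
\[ d^D\phi=\Bigl(b\cdot\phi-\frac{d\nu}{2\nu}\Bigr)\wedge\phi-(b\cdot\phi)\wedge\bar\phi. \]
The $1$-form $\Gamma=b\bar\phi^t-\bar\phi b^t+\bar b\phi^t-\phi\bar b^t$ has values in the real algebra $\so(y^\perp)$, and
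\begin{gather*}
\Gamma\wedge\phi=2i\,\omega\otimes b+(b\cdot\phi)\wedge\bar\phi+(\bar b\cdot\phi)\wedge\phi,\\
(b+\bar b)\cdot\phi=\frac{d\nu}{2\nu}+i\,\frac{\Lambda x\cdot dy}{\nu}.
\end{gather*}
So the Hermitian connection $\nabla=D+\Gamma-i(\Lambda x\cdot dy)/\nu$ has torsion $2i\omega\otimes b$. This is \eqref{T} with $\phi(a)=-b$, which means
\[ a=-\frac12\Bigl(\Lambda z-\frac{\Lambda z\cdot\Lambda z}{i\nu}\,y\Bigr),\qquad\theta=d\log\frac{|y|}\nu. \]
By Lemma~\ref{recognition}, $g$ is LCK and $\frh\subseteq\so(n)\oplus\R J$. If $a$ is holomorphic then $\Lambda z\cdot\Lambda z\equiv0$ on $Z$. Indeed, otherwise $[y]$ would be, on an open set, a non-constant holomorphic map to $\C P^n$ with real values.

Take $k=0$ and $\Lambda$ not a scalar. Then $\Lambda^2$ is not proportional to $\Lambda$, so $B\not\equiv0$. The metric descends to the compact quotient of $Z$ by $z\mapsto2z$. Propositions~\ref{nonhol} and \ref{noSO} give $\frh=\so(n)\oplus\R J$.

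Take instead $k=1$ and $\Lambda=\Id$. Again $B\not\equiv0$. Now $J\theta=-(x\cdot dy)/\nu$, so $\nabla^b=D+\Gamma$. Hence $\frh=\so(n)$ on the non-compact manifold $Z$.
\end{example}

\begin{example}[The other groups in Theorem~\ref{irreducible}]
We use the CR twist of \cite{AC}. Let $N$ be a small open set in an irreducible Hermitian symmetric space of rank at least $2$, or in $T^*\C P^{n/2}$ with Calabi's metric \cite{Ca}, whose holonomy is $\Spg(n/2)$. These metrics are real analytic and have non-zero holomorphic Killing fields. Write such a field as $\xi=J\grad w$ with $w>0$.

On $N\times\R$ take $\eta=dt+\alpha$ with $d\alpha=\omega_N$. The lift $\tilde\xi$ of $\xi$ with $\eta(\tilde\xi)=w$ preserves $\eta$. Let $M$ be a local quotient by its flow. Vector fields on $M$ correspond to $\tilde\xi$-invariant sections of $\ker\eta$, a bundle isomorphic to the pull-back of $TN$. Their bracket on $M$ corresponds to $[X,Y]+\omega_N(X,Y)\tilde\xi/w$. The K\"ahler structure and the connection of $N$ therefore induce on $M$ an almost Hermitian structure and a Hermitian connection, with torsion $-\omega\otimes\xi/w$ and curvature $R^N-\omega\otimes\nabla^N\xi/w$.

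By Lemma~\ref{recognition}, $M$ is LCK with $\theta=d\log w$. Equations \eqref{wa} and \eqref{R} give $B=0$ and $K=R^N$. The covariant derivatives of $K$ are those of $R^N$, so by analyticity $\frk$ is the holonomy algebra of $N$. Thus $[\frh,\frh]=[\frk,\frk]$ is irreducible, and the proof of Theorem~\ref{irreducible} gives $\frh=\frk+\R J$.
\end{example}

\subsection{Fibre bundles}
Let $M_0^{2q}$ be a compact non-K\"ahler LCK manifold with $B=0$ and $\cV=TM_0$. For $q=1$ take instead a compact Riemann surface with a Hermitian metric and a non-zero closed form $\theta$ such that $JA$ is Killing, and put $\nabla=\nabla^g+J\theta\otimes J$; then \eqref{T} still holds. Assume that $JA$ generates an action of $\R/\ell\Z$. Let $N$ be a compact K\"ahler manifold such that $[\omega_N]/\ell$ is integral.

\begin{lemma}\label{bundle}
There is a bundle $M\to N$ with fibre $M_0$ and an LCK metric on $M$ with $B=0$, inducing the given structure on the fibres. Its summand $\cV$ is the vertical bundle, and its transverse K\"ahler structure is that of $N$.
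\end{lemma}

\begin{proof}
Take a principal $\R/\ell\Z$-bundle with a connection of curvature $\pm\omega_N$, and let $M$ be the associated bundle. Choose the sign so that the bracket of horizontal lifts $X,Y$ has vertical part $\omega_N(X,Y)JA$. Give $TM$ the direct sum almost Hermitian structure. On the horizontal bundle use the pull-back of the Levi-Civita connection of $N$. On vertical fields $V$ use the connection $\nabla$ of $M_0$ along the fibres, and put $\nabla_XV=[X,V]$ for horizontal lifts $X$. This connection is Hermitian, with torsion $-\omega\otimes JA$. The form $\theta$ is invariant and $\theta(JA)=0$, so it extends to a closed form on $M$ vanishing on horizontal vectors. Thus Lemma~\ref{recognition} applies.

Since $\nabla_XA=0$ for horizontal $X$, we have $B=0$, and the vertical bundle is $\frg$-invariant. It contains $A$, hence it contains the irreducible bundle $\cV$. Conversely, along a fibre $\cV$ is a parallel $H$-invariant subbundle of $TM_0$ containing $A$, so it is all of $TM_0$.
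\end{proof}

Each Hermitian isotropy group is the restricted holonomy group of compact locally symmetric K\"ahler--Einstein manifolds of either sign \cite{Bo}. Abelian varieties, Calabi--Yau hypersurfaces and Hilbert schemes of projective K3 surfaces supply the remaining factors \cite[Chapters 11 and 14]{Be}. So every K\"ahler holonomy group $G$ occurs on a compact $N$ with integral K\"ahler class.

\begin{example}[Type (II)]
Let $M_0=\C P^q$ with the metric $g_{FS}/\zeta$ and $\theta=-d\log\zeta$, where $\zeta>0$ is a Hamiltonian of a non-trivial isometric circle action. For $q\geq2$ we have $\cV=TM_0$. Otherwise $\omega|_\cH$ would be a non-zero closed semi-positive $(1,1)$-form with vanishing $q$-th power, which is impossible on $\C P^q$. Take $N$ with holonomy $G$, suitably scaled. The Lee form of $M$ is exact, so Proposition~\ref{nonvaisman} gives $\Hol_0^b(M)=\U(q)\times(G\cdot\U(1))$.
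\end{example}

\begin{example}[Types (IV) and (V)]
Let $M_0$ be a flat $2$-torus with $\theta$ parallel. Both $|\theta|$ and $\ell$ can be prescribed, and $M$ is Vaisman. If $N$ has holonomy $G$, Proposition~\ref{vaisman} gives type (IV) for all but at most one value of $|\theta|$. For type (V) take $N=\prod N_j$, where $N_j$ has holonomy $G_j$ and Einstein constant $1/m_j$. Then choose $\ell=2\pi$ and $|\theta|^{-2}=\sum m_jn_j$.
\end{example}

For type (III) we construct the fibre by an ansatz of Calabi type.

\begin{lemma}\label{fibre}
Let $q\geq2$, $c>1$ and $\beta=2c-2$. There are distinct primes $k_1,k_2$, as large as we wish, and a non-Vaisman LCK metric on a Hopf manifold $M_0=(\C^q-\{0\})/\Z$, such that $a=-(k_1z_1,k_2z')$ in coordinates $(z_1,z')\in\C\times\C^{q-1}$. Moreover $\cV=TM_0$ and, with $\mu=k_1+(q-1)k_2$,
\[ 2cu-\tr H=\mu,\qquad\rho+2c(P+Q)=\mu. \]
\end{lemma}

\begin{proof}
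For small $\varepsilon$ define
\[ W(t)=(1-t)^{q-2}(1+\varepsilon t)^{\beta-q},\qquad b_1=\beta\,\frac{\int_0^1tW\,dt}{\int_0^1W\,dt},\qquad b_2=\frac{\beta-b_1}{q-1}. \]
Both $b_j$ are positive. At $\varepsilon=0$ the ratio $(1+\varepsilon)b_1/b_2$ equals $1$ and has derivative $\frac{\beta+1}{q+1}\neq0$. Ratios of consecutive primes tend to $1$. So we can choose $\varepsilon\neq0$ such that $(1+\varepsilon)b_1/b_2=k_1/k_2$, with $k_1,k_2$ large distinct primes.

The function $\Theta(t)=W(t)^{-1}\int_0^t(b_1-\beta s)W(s)\,ds$ is smooth on $[0,1]$ and positive on $(0,1)$. It vanishes at the endpoints, with $\Theta'(0)=b_1$ and $\Theta'(1)=-b_2$. Let $h:\R\to\R$ solve $h''=\Theta(h')$ with $0<h'<1$, and put
\[ s_1=\log|z_1|^2,\qquad s_2=\log|z'|^2,\qquad r=\frac{s_1}{b_1}-\frac{s_2}{b_2},\qquad\varphi=e^{s_2/b_2+h(r)}. \]
Near $r=-\infty$, $h$ is a smooth function of $e^{b_1r}$. Near $r=+\infty$, $h-r$ is a smooth function of $e^{-b_2r}$. Hence $\varphi$ is smooth and positive on $\C^q-\{0\}$, and so is
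\[ \zeta=k_1\varphi_{s_1}+k_2\varphi_{s_2}=\frac{k_2}{b_2}\,\varphi\,(1+\varepsilon h'). \]
Let $g_K$ be the complex Hessian of $\varphi$. It is positive definite where $z_1\neq0$ and $z'\neq0$. From $(W\Theta)'=(b_1-\beta t)W$ we obtain $W(h')h''=\mathrm{const}\cdot e^{b_1r-\beta h}$, and therefore
\[ \det g_K=\mathrm{const}\cdot\varphi^q(1-h')^{q-2}h''\,e^{-s_1-(q-1)s_2}=\mathrm{const}\cdot\zeta^{q-\beta}. \]
By continuity $g_K$ is positive definite everywhere.

The metric $g=g_K/\zeta$ is invariant under $(z_1,z')\mapsto(e^{b_1}z_1,e^{b_2}z')$. Its Lee field is $-\grad_{g_K}\zeta=-2(k_1z_1,k_2z')$. It is not Vaisman, since $u=k_1/b_1$ where $z'=0$ and $u=k_2/b_2$ where $z_1=0$. With $f=-\log\zeta$, its volume density is a multiple of $e^{\beta f}$. So $\dv a=2\beta u-2\mu$, which is the first equation. By \eqref{ricci}, $\tr R=c\,i\,dJ\theta$, that is, $\rho+\tr H=-2cF$. This gives the second equation.

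If $\cH\neq0$, the closed form $\omega|_\cH$ is exact, as $H^2(M_0,\R)=0$. Then $\cV$ has rank $1$ by Lemma~\ref{exact}, which contradicts Lemma~\ref{rigidity}.
\end{proof}

\begin{example}[Type (III)]
Apply Lemma~\ref{fibre} with $c=q+\sum_{j\geq1}m_jn_j/m_0$ and $k_1,k_2>qm_0$. The field $JA$ generates an action of $\R/\pi\Z$. Its subgroup of order $\mu m_0$ acts freely, because $\mu m_0$ is prime to $k_1k_2$. Replace $M_0$ by the quotient, so that $\ell=\pi/(\mu m_0)$.

Let $N_j$ be compact K\"ahler--Einstein, with holonomy $G_j$ and Einstein constant $2\mu m_0/m_j$. Its K\"ahler class is $\ell m_jc_1(N_j)$, so Lemma~\ref{bundle} applies to $N=\prod N_j$. On $M$ the endomorphism $C=\Id_\cV\oplus\bigoplus_j(m_j/m_0)\Id_{V_j}$ has trace $c$. It satisfies \eqref{C}: on $\cV$ by Lemma~\ref{fibre}, and on $\cH$ by the choice of Einstein constants. By Lemma~\ref{centre} and Proposition~\ref{nonvaisman}, $\frh$ is the hyperplane orthogonal to $iC$. Hence $\Hol_0^b(M)=S_m(\U(q)\times G_1\times\dots\times G_r)$.
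\end{example}

\subsection{The classification}
Theorem~\ref{necessity} and the compact examples of this section prove our main result.

\begin{theorem}\label{main}
Let $n\geq2$. A subgroup of $\U(n)$ is the restricted Bismut holonomy group of a compact non-K\"ahler LCK manifold of real dimension $2n$ if and only if it is conjugate to one of the groups {\rm(I)--(V)} of the Introduction. The manifold is Vaisman if and only if the group is of type {\rm(IV)} or {\rm(V)}.
\end{theorem}

All the groups in the list are closed, and those of types (I)--(III) fix no non-zero vector. This gives the following consequences.

\begin{corollary}
Let $M^{2n}$ be a compact non-K\"ahler LCK manifold.
\begin{enumerate}
\item[(a)] The group $\Hol_0^b(M)$ is compact.
\item[(b)] If it acts irreducibly on $\C^n$, it is $\U(n)$, $\SU(n)$ or $\SO(n)\cdot\U(1)$.
\item[(c)] It fixes a non-zero vector if and only if $M$ is Vaisman.
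\end{enumerate}
\end{corollary}

\end{document}
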